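# Optimal return-probability and volume tests for inhomogeneous semilinear heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t+Lu=u^p+f(x)$, where $-L$ generates a symmetric sub-Markov semigroup on a metric measure space. We determine exactly which lower bounds on the return probability to one compact set exclude global solutions. No upper bound, off-diagonal bound or conservativeness is assumed, and the answer changes form at $p=2$. For a class of kernels that includes all irreducible symmetric random walks on countable groups, we give a necessary and sufficient condition for global existence. Both critical cases in the theorem of Falconer, Hu and Sun follow. We also extend the recent integral volume criteria for manifolds and graphs to jump processes, to diffusions with arbitrary walk dimension, and to their fractional powers.

## 1. Introduction

### 1.1 Setting

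Let $(M,d)$ be a locally compact separable metric space and $\mu$ a Radon measure of full support. Let $P_t=e^{-tL}$ be a strongly continuous symmetric sub-Markov semigroup on $L^2(\mu)$. Positive operators are extended to nonnegative measurable functions by monotone limits. Put
$$\mathcal Dw(t)=\int_0^tP_{t-\tau}w(\tau)\,d\tau,\qquad G=\int_0^\infty P_t\,dt .$$
Throughout, $p>1$ and $q=p-1$. For measurable $\varphi,f\ge0$ on $M$, consider
$$u_t+Lu=u^p+f,\qquad u(0)=\varphi. \tag{1}$$
A *global supersolution with data $(\varphi,f)$* is a measurable $u\ge0$ on $(0,\infty)\times M$, finite a.e., such that
$$u\ge P_t\varphi+\mathcal D(f+u^p)\quad\text{a.e.}$$
It is a *global solution* if equality holds. Boundedness is not required. Monotone iteration from $0$ produces a solution below any supersolution.

We study two nonexistence properties, indexed by $\gamma\in\{1,p\}$:

- $(\mathrm N_1)$: there is no global supersolution with $(\varphi,f)\ne(0,0)$.
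- $(\mathrm N_p)$: there is no global supersolution with $f\ne0$.

Property $(\mathrm N_p)$ also excludes nonzero, a.e. finite solutions $U\geq 0$ of the Lane–Emden inequality $U\ge G(U^p)$. Indeed, $U/2$ would be a supersolution with data $(0,(2^{-1}-2^{-p})U^p)$.

As in [FHS], a *heat kernel* is a strictly positive density $k(t,x,y)$ of $P_t$ that is continuous in $(x,y)$. For a compact set $K$ of positive measure, put
$$\kappa_K(t)=\langle P_t1_K,1_K\rangle,\qquad \Lambda(t)=\sup_{x,y}k(t,x,y)=\|P_t\|_{1\to\infty}.$$
Both functions are nonincreasing.

### 1.2 Previous results

Falconer, Hu and Sun [FHS] assume
$$t^{-\alpha/\beta}\Phi_1\big(d(x,y)t^{-1/\beta}\big)\le k(t,x,y)\le t^{-\alpha/\beta}\Phi_2\big(d(x,y)t^{-1/\beta}\big), \tag{2}$$
with $\Phi_1,\Phi_2$ positive and nonincreasing. Assuming also $\Phi_1(r)\ge a_1\Phi_2(a_2r)$, they exclude bounded global solutions for nonzero data if $p<1+\beta/\alpha$, and for $f\neq0$ if $p(\alpha-\beta)<\alpha$. They reach $p=1+\beta/\alpha$ under conservativeness and two more conditions on the $\Phi_i$. They leave open $p=\alpha/(\alpha-\beta)$; for $\mathbb R^n$ see [BLZ]. Above that exponent they prove small-data existence, under conservativeness and an integrability condition on $\Phi_2$.

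Abstract semigroup criteria were later given by Lenz, Schmidt and Zimmermann [LSZ], by Castillo, Freire and Loayza [CFL], and by Meglioli and Punzo [MP]. The paper [CFL] includes critical cases for some operators without a kernel. The paper [MP] reaches the critical Fujita exponent for polynomial volume growth, under conservativeness and heat kernel assumptions.

The strongest volume criteria I know concern manifolds and graphs. Write $V(r)=\mu(B(o,r))$.

- The condition $\int^\infty r^{2p-1}V^{1-p}dr=\infty$ excludes positive solutions of $-\Delta U\ge U^p$. This was conjectured by Grigor'yan, Sun and Verbitsky [GSV]. It was proved for graphs by Gu, Hao, Huang and Sun [GHHS1], and for complete manifolds by Qin and Sun [QS].
- The condition $\int^\infty rV^{1-p}dr=\infty$ excludes positive global solutions of $u_t-\Delta u\ge u^p$, on graphs [GHHS2] and on complete manifolds [QS]. The converse holds under a matching heat kernel upper bound; see [GHHS2].
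- The condition $\int^\infty r^{2sp-1}V^{1-p}dr=\infty$ excludes positive solutions of $(-\Delta)^sU\ge U^p$, on complete manifolds and for normalized graph Laplacians (Cheng [Ch]).

### 1.3 New results

**Theorem A (the optimal return-probability test).** *Let $\gamma\in\{1,p\}$ and let $\omega:[1,\infty)\to(0,\infty)$ be nonincreasing. The following are equivalent.*

*(a) $(\mathrm N_\gamma)$ holds for every heat kernel, on every space, that satisfies $\kappa_K(t)\ge c\,\omega(t)$ for some compact $K$, some $c>0$ and all large $t$.*

*(b)* $\displaystyle\int_1^\infty\big(t^{\gamma/(p-1)}\omega(t)\big)^{\max\{1,\,p-1\}}\,\frac{dt}t=\infty.$

*If (b) fails, a counterexample to (a) is given by a conservative Markov chain with bounded jump rates.*

For example, the lower bound $t^{-\gamma/(p-1)}(\log t)^{-\theta}$ forces nonexistence exactly when $\theta\le\min\{1,1/(p-1)\}$.

**Theorem B (a dichotomy).** *Suppose that $P_t$ has a heat kernel, and let $\gamma\in\{1,p\}$.*

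*(i) If $\int^\infty t^{\gamma-1}\Lambda(t)^{p-1}dt<\infty$, then (1) has a bounded global solution for all $\varphi,f\ge0$ that are small in $L^1\cap L^\infty$, with $f=0$ when $\gamma=1$.*

*(ii) Suppose that, for some compact $K$ and constants $c,C>0$,*
$$\Lambda(t)\le C\kappa_K(ct)\quad\text{for all large }t. \tag{3}$$
*Then $(\mathrm N_\gamma)$ holds if and only if $\int^\infty t^{\gamma-1}\Lambda(t)^{p-1}dt=\infty$.*

No doubling or other regularity of $\Lambda$ is needed. Condition (3) holds with $K=\{e\}$ for every irreducible symmetric continuous-time random walk on a countable group, with no moment assumption. For such walks,
$$(\mathrm N_1)\iff\int^\infty k(t,e,e)^{p-1}dt=\infty,\qquad (\mathrm N_p)\iff\int^\infty\big(t\,k(t,e,e)\big)^{p-1}dt=\infty .$$
By Theorem A, these divergence conditions at a single vertex imply nonexistence on all connected weighted graphs when $p\ge2$, but not when $p<2$.

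**Corollary.** *Assume only (2). Then $(\mathrm N_1)$ holds if and only if $p\le1+\beta/\alpha$, and $(\mathrm N_p)$ holds if and only if $p(\alpha-\beta)\le\alpha$. The "if" parts need only $\kappa_K(t)\ge ct^{-\alpha/\beta}$ for one compact $K$ and all large $t$.*

Indeed, (2) gives $\kappa_K(t)\asymp\Lambda(t)\asymp t^{-\alpha/\beta}$ for $t\ge1$, so Theorems A and B apply. This settles both critical cases of [FHS] and removes all their additional hypotheses on the kernel.

The last theorem does not require a heat kernel. Let $L$ be associated with a regular Dirichlet form $(\mathcal E,\mathcal F)$ without killing part, and suppose the balls $B_r=B(o,r)$ are relatively compact. Using quasi-continuous versions [FOT, §§3.2, 4.5], write
$$\mathcal E(v)=\Gamma(v)(M),\qquad \Gamma(v)(dx)=\Gamma^c(v)(dx)+\int_{y\in M}(v(x)-v(y))^2J(dx,dy).$$
Here $\Gamma^c$ is the strongly local energy measure and $J$ is the symmetric jump measure. Put
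$$\mathcal E_A(v)=\Gamma^c(v)(A)+\iint_{A\times A}(v(x)-v(y))^2J(dx,dy).$$
For $\beta>0$ we use a cutoff condition at the single centre $o$.

**$(\mathrm{CS}_\beta)$** There are $C_0,r_0>0$ such that, whenever $R\ge r\ge r_0$, some $\eta\in\mathcal F$ with $1_{B_R}\le\eta\le1_{B_{R+r}}$ satisfies
$$\int v^2d\Gamma(\eta)\le C_0\,\mathcal E_{B_{R+2r}\setminus B_{R-r}}(v)+C_0r^{-\beta}\|v\|_2^2\qquad(v\in\mathcal F\cap L^\infty).$$

**Theorem C (volume test).** *Assume $(\mathrm{CS}_\beta)$. Let $0<s\le1$ and $\gamma\in\{1,p\}$. If*
$$\int_1^\infty\frac{r^{s\beta\gamma-1}}{V(r)^{p-1}}\,dr=\infty, \tag{4}$$
*then $(\mathrm N_\gamma)$ holds for $u_t+L^su=u^p+f$.*

Condition $(\mathrm{CS}_\beta)$ holds in the following cases. In the first two, take $\eta=\min\{1,(R+r-d(o,\cdot))_+/r\}$.

1. Complete manifolds, and graphs with an adapted metric and finite balls, with $\beta=2$.
2. Pure jump forms with $J(dx,dy)=J(x,dy)\mu(dx)$, whose domain contains the compactly supported Lipschitz functions, and which satisfy
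$$\sup_x\int\min\{1,d(x,y)^2/r^2\}\,J(x,dy)\le Cr^{-\beta}\qquad(r\ge1).$$
3. Diffusions satisfying the Andres–Barlow cutoff Sobolev inequality in annuli with exponent $\beta$ [AB]. These include Brownian motion on unbounded Sierpiński gaskets and carpets.

Case 1 recovers the three volume criteria of §1.2 for supersolutions in integral form. To my knowledge, Theorem C is new in cases 2 and 3, and also for the fractional Fujita problem ($s<1$, $\gamma=1$) on general manifolds and graphs. If $L^s$ has a heat kernel bounded by $C/V(t^{1/(s\beta)})$ for large $t$, then (4) is also necessary, by Theorem B(i).

Some of the cited papers also treat other nonlinearities, quasilinear operators or other notions of weak solution. We do not consider these.

## 2. A priori estimates

This section applies to every symmetric sub-Markov semigroup. Decreasing the data preserves supersolutions, so we may assume $\varphi,f\in L^1\cap L^\infty$. Put
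$$F_t=\int_0^tP_\tau f\,d\tau,\qquad h(t)=P_t\varphi+F_t .$$

The first lemma uses the concave substitution of Brezis and Cabré [BC]; see also [GV]. Analogues of the second appear in [GHHS2] and [Ch] for graphs and manifolds.

**Lemma 1.** *If a global supersolution $u$ exists, then $q\,\mathcal D(h^p)\le h$.*

*Proof.* For $x,z\ge0$ let
$$\Phi(x,z)=\int_0^z\Big(\frac{x}{x+y}\Big)^pdy .$$
Then $0\le\Phi(x,z)\le x/q$. The function $\Phi$ is continuous, nondecreasing in each variable and homogeneous of degree one. It is concave, because $\Phi(x,z)=x\Phi(1,z/x)$ and $\Phi(1,\cdot)$ is concave. It is therefore an infimum of countably many linear forms. Hence
$$S\Phi(g_1,g_2)\le\Phi(Sg_1,Sg_2)\qquad(g_1,g_2\ge0) \tag{5}$$
for every positive linear operator $S$ on an $L^2$ space.

Fix $T>0$ and work in $\mathcal H=L^2((0,T)\times M)$. Let $S_\delta w(t)=P_\delta w(t-\delta)$ for $t>\delta$, and $S_\delta w(t)=0$ otherwise. This is a positive strongly continuous semigroup, it vanishes for $\delta\ge T$, and $\mathcal D=\int_0^\infty S_\tau\,d\tau$. Thus
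$$A_\delta:=\frac1\delta\int_0^\delta S_\tau\,d\tau=\frac1\delta(I-S_\delta)\mathcal D=\frac1\delta\mathcal D(I-S_\delta),$$
and $A_\delta\to I$ strongly as $\delta\to0$.

Take $w\in\mathcal H$ with $0\le w\le u^p$. Put $z=\mathcal Dw$ and $Y=\Phi(h,z)\in\mathcal H$. We have
$$h+z\le u,\qquad S_\delta h\le h,\qquad 0\le S_\delta z=z-\delta A_\delta w\le z .$$
By (5), with the convention $0/0=0$,
$$Y-S_\delta Y\ge\Phi(h,z)-\Phi(h,S_\delta z)\ge\delta\,(h/u)^pA_\delta w .$$
Apply $\delta^{-1}\mathcal D$ and let $\delta\to0$. Since $h/u\le1$, we obtain
$$\mathcal D\big((h/u)^pw\big)\le Y\le h/q .$$
Finally let $w\uparrow u^p$. As $h\le u<\infty$ a.e., we have $(h/u)^pw\uparrow h^p$. ∎

**Lemma 2.** *If a global supersolution exists, then for every $\lambda>0$,*
$$q\int_0^\infty e^{-\lambda t}\|h(t)\|_p^p\,dt\le\|\varphi\|_1+\lambda^{-1}\|f\|_1 .$$

*Proof.* Let $G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$ and $w=\int_0^\infty e^{-\lambda t}h(t)^pdt$. Taking Laplace transforms in Lemma 1 gives
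$$q\,G_\lambda w\le G_\lambda(\varphi+f/\lambda).$$
Integrate against $e_\delta=\delta^{-1}(1-e^{-\lambda\delta}P_\delta1)\ge0$ and use the symmetry of $G_\lambda$. Since
$$G_\lambda e_\delta=\frac1\delta\int_0^\delta e^{-\lambda t}P_t1\,dt\ \uparrow\ 1\qquad(\delta\downarrow0),$$
monotone convergence gives the claim. ∎

**Proposition 3.** *If $(\mathrm N_\gamma)$ fails, there is a nonzero $0\le\psi\in L^1\cap L^\infty$ whose averages $g_t=t^{-1}\int_t^{2t}P_\tau\psi\,d\tau$ satisfy*
$$\|g_t\|_\infty\le Ct^{-\gamma/q},\qquad\int_0^\infty t^{\gamma-1}\|g_t\|_p^p\,dt<\infty. \tag{6}$$

*Proof.* We begin with two observations. First, suppose $(\varphi,0)$ admits a global supersolution. Jensen's inequality and Lemma 1 give $qt(P_t\varphi)^p\le P_t\varphi$. This yields Weissler's bound [We],
$$P_t\varphi\le(qt)^{-1/q}, \tag{7}$$
for a.e. $t$, and then for all $t$ by $L^2$ continuity. Second, if $u$ is a supersolution for $(0,f)$, then $u(t_0+\cdot)$ is a supersolution for $(F_{t_0},0)$, for each $t_0>0$.

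Let $\gamma=1$. By the second observation we may assume $f=0$ and $\varphi\ne0$. Take $\psi=\varphi$. Then (6) follows from (7) and from Lemma 2 with $\lambda\downarrow0$, because $\|g_t\|_p\le\|P_t\psi\|_p$.

Let $\gamma=p$. We may assume $\varphi=0$, and we take $\psi=f$. The two observations give $tg_t=P_tF_t\le(qt)^{-1/q}$, which is the first bound in (6). Since $F_t$ increases in $t$, Lemma 2 gives $qe^{-\lambda t}\|F_t\|_p^p\le\|f\|_1$. Letting $\lambda\to0$ and then $t\to\infty$ shows that $Gf\in L^p$. The second bound now follows from the pointwise inequality
$$\int_0^\infty t^{p-1}g_t^p\,dt\le(Gf)^q\int_0^\infty g_t\,dt=(\log2)\,(Gf)^p .\qquad∎$$

## 3. Proof of Theorem A: (b) implies (a)

Suppose that $(\mathrm N_\gamma)$ fails, and take $\psi$ and $g_t$ from Proposition 3. The function $P_1\psi$ is positive and lower semicontinuous, so $P_1\psi\ge c1_K$. Since $t\mapsto\langle P_t\psi,\psi\rangle$ is nonincreasing,
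$$\|g_t\|_2^2\ge\langle P_{4t}\psi,\psi\rangle\ge\langle P_{4t}P_1\psi,P_1\psi\rangle\ge c^2\kappa_K(4t). \tag{8}$$

If $q\le1$, use $\|g_t\|_2^2\le\|g_t\|_\infty^{1-q}\|g_t\|_p^p$ and the first bound in (6). If $q\ge1$, use Hölder's inequality $\|g_t\|_2^{2q}\le\|g_t\|_1^{q-1}\|g_t\|_p^p$ and $\|g_t\|_1\le\|\psi\|_1$. In both cases,
$$\big(t^{\gamma/q}\kappa_K(4t)\big)^{\max\{1,q\}}\le Ct^\gamma\|g_t\|_p^p . \tag{9}$$
By (6), the right side is integrable against $dt/t$. This contradicts (b). ∎

## 4. Proof of Theorem B

### Part (i)

Put $\|g\|_*=\max\{\|g\|_1,\|g\|_\infty\}$ and $\ell=\min\{1,\Lambda\}$. Then $\|P_tg\|_\infty\le\ell(t)\|g\|_*$. For either value of $\gamma$, the hypothesis gives $\int_0^\infty\ell^q\,dt<\infty$.

As in [We], the function $h(t)=P_t\varphi$ satisfies
$$\mathcal D\big((2h)^p\big)\le2^p\|\varphi\|_*^q\Big(\int_0^\infty\ell^q\,dt\Big)h\le h$$
when $\|\varphi\|_*$ is small. So $2h$ is a bounded supersolution for $(\varphi,0)$. This settles $\gamma=1$.

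Let $\gamma=p$. Put $m(t)=\int_t^\infty\ell(\tau)\,d\tau$ and $b_i=2^{ip/q}\ell(2^i)$. The hypothesis gives $\sum_{i\ge0}b_i^q<\infty$. Moreover,
$$2^{j/q}m(2^j)\le\sum_{i\ge j}2^{-(i-j)/q}b_i\le C\sup_{i\ge j}2^{-(i-j)/(2q)}b_i .$$
Hence $2^jm(2^j)^q\le C\sum_{i\ge j}2^{-(i-j)/2}b_i^q$. Summing over $j\ge0$ shows that $m(0)<\infty$ and $\int_0^\infty m^q\,dt<\infty$.

For $0\le g\in L^1\cap L^\infty$ we have $\|Gg\|_\infty\le m(0)\|g\|_*$ and
$$(Gg)^p=p\int_0^\infty P_tg\,\Big(\int_t^\infty P_\tau g\,d\tau\Big)^qdt\le p\|g\|_*^q\int_0^\infty m(t)^qP_tg\,dt .$$
Integrating over $M$, we conclude that $\|(Gg)^p\|_*\le C\|g\|_*^p$.

Define $f_0=0$ and $f_{n+1}=f+(Gf_n)^p$. This sequence increases, and $\|f_n\|_*\le2\|f\|_*$ if $\|f\|_*$ is small. So $U=\lim Gf_n$ is bounded and satisfies
$$U=G(f+U^p)\ge\mathcal D(f+U^p).$$
Thus $U$ is a supersolution for $(0,f)$.

By convexity, the mean of supersolutions for $(2\varphi,0)$ and $(0,2f)$ is a supersolution for $(\varphi,f)$. Monotone iteration gives the solution.

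### Part (ii)

By (i), it remains to show that the integral converges if $(\mathrm N_\gamma)$ fails. We may assume that (3) holds for $t\ge t_0>0$ with $c\le1$. Put
$$I_1(T)=\int_{t_0}^Tt^{\gamma-1}\kappa_K(4t)^qdt,\qquad I_2(T)=\int_{t_0}^Tt^{\gamma-1}\Lambda(t)^qdt .$$
By (3) and a change of variables, $I_2(T)\le C(1+I_1(T))<\infty$.

If $q\ge1$, then $I_1$ is bounded, by (9) and (6).

If $q<1$, then (8) and $\|g_t\|_\infty\le\Lambda(t)\|\psi\|_1$ give $\kappa_K(4t)\le C\Lambda(t)^{1-q}\|g_t\|_p^p$. By Hölder's inequality and (6),
$$I_1(T)\le CI_2(T)^{1-q}\Big(\int_0^\infty t^{\gamma-1}\|g_t\|_p^p\,dt\Big)^q\le C'I_2(T)^{1-q}.$$
In both cases $I_2$ is bounded. ∎

## 5. Proof of Theorem A: (a) implies (b)

Assume that the integral in (b) converges. We construct a chain on a discrete space such that $k(t,0,0)\ge c\,\omega(t)$ for large $t$ and $(\mathrm N_\gamma)$ fails.

### 5.1 The case $p\ge2$

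We use a standard hierarchical walk. We may assume $\omega\le1$. Let $N_0=1$, and for $j\ge1$ let $N_j$ be the largest power of $2$ not exceeding $1/\omega(2^{j-1})$. Then $N_j\uparrow\infty$ and $(2^{j\gamma/q}/N_j)_j\in\ell^q$.

Let $M=\bigoplus_{\mathbb N}\mathbb Z/2\mathbb Z$ with counting measure. Choose nested subgroups of orders $N_j$ that exhaust $M$. Let $\Pi_j$ be averaging over the cosets of the $j$th subgroup, and set
$$L=\sum_{j\ge1}2^{-j}(I-\Pi_j).$$
This defines an irreducible symmetric random walk. The orthogonal projections $\Pi_i-\Pi_{i+1}$, $i\ge0$, sum to $I$, and $L=2^{-i}$ on the range of the $i$th one. Therefore
$$\Lambda(t)=k(t,0,0)=\sum_{i\ge0}e^{-t2^{-i}}\big(N_i^{-1}-N_{i+1}^{-1}\big).$$

For $2^{j-1}\le t\le2^j$ this is at least $e^{-1}/N_j\ge e^{-1}\omega(t)$. On the other hand,
$$\Lambda(2^j)\le e\sum_{i\le j}e^{-2^{j-i}}N_i^{-1}.$$
So $(2^{j\gamma/q}\Lambda(2^j))_j$ is dominated by the convolution of an $\ell^q$ sequence with a summable sequence. Since $q\ge1$, it lies in $\ell^q$, and Theorem B(i) applies.

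### 5.2 The case $1<p<2$

We attach traps to a half-line with outward drift. The traps are rarely entered but slowly left. Put
$$b=2^{\gamma/q-1}>1,\qquad \pi_n=(2b)^n\omega(2^n)\quad(n\ge0).$$
The assumption gives $\sum\pi_n<\infty$.

The graph has vertices $n$ and $n'$ for $n\ge0$. Its measure and symmetric conductances are
$$\mu(n)=b^n,\qquad\mu(n')=\pi_n(2b)^n,\qquad c(n,n+1)=b^n,\qquad c(n,n')=\pi_nb^n .$$
Let $Q(x,y)=c(x,y)/\mu(x)$ and $Lv(x)=\sum_yQ(x,y)(v(x)-v(y))$. The nonzero rates are
$$Q(n,n+1)=1,\quad Q(n+1,n)=1/b,\quad Q(n,n')=\pi_n,\quad Q(n',n)=2^{-n}.$$
They are bounded. So the chain $X$ is conservative, $L$ is bounded on $\ell^\infty$, and Duhamel's formula holds in $\ell^\infty$.

**The return probability.** Start $X$ at $0$. Until it first enters a primed vertex, $X$ follows the walk $Y$ on $\{0,1,\dots\}$ with rates $1$ to the right and $1/b$ to the left. That first entry occurs at rate $\pi_{Y_t}$.

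The walk $Y$ has positive drift. So its expected total time at each site is at most $C$, and its expected hitting time of $n$ is at most $Cn$. By Jensen's inequality, $X$ avoids all primed vertices forever with probability
$$\mathbb E\exp\Big(-\int_0^\infty\pi_{Y_t}dt\Big)\ge\exp\Big(-C\sum_n\pi_n\Big)>0 .$$
With Markov's inequality, this shows that for large $n$ the chain hits $n$ before time $2^{n-1}$ with probability at least $c>0$.

From $n$ it jumps to $n'$ within unit time with probability at least $c\pi_n$. It then stays there for time $2^n$ with probability $e^{-1}$. Thus $\mathbb P(X_{2^n}=n')\ge c\pi_n$. For large $n$ and $2^n\le t\le2^{n+1}$, it follows that
$$k(t,0,0)\ge k(2^{n+1},0,0)\ge\frac{\mathbb P(X_{2^n}=n')^2}{\mu(n')}\ge c\,\omega(2^n)\ge c\,\omega(t).$$

**An auxiliary function.** Let $\Sigma_{-1}=0$ and $\Sigma_n=\sum_{i=0}^n(b^{-iq}+\pi_i)$. Then $1\le\Sigma_n\le C$ for $n\ge0$. Define
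$$v(n)=\sum_{i\ge n}\Sigma_ib^{-i},\qquad v(n')=v(n)+b^{-n},\qquad\sigma=Lv .$$
Then $v(n)\asymp v(n')\asymp b^{-n}$, and
$$\sigma(n)=b^{-n}(\Sigma_n-\Sigma_{n-1}-\pi_n)=b^{-np},\qquad\sigma(n')=(2b)^{-n}.$$

**A supersolution for $\gamma=p$.** Here $b^q=2$, so $\sigma\asymp v^p$. For small $\varepsilon>0$ we have $L(\varepsilon v)\ge2(\varepsilon v)^p$. Thus $\varepsilon v$ is a stationary supersolution with $f=(\varepsilon v)^p\ne0$.

**A supersolution for $\gamma=1$.** Here $(2b)^q=2$. The bounded function $Z=\sigma/(2v)$ satisfies
$$Z(n)\asymp b^{-nq},\qquad Z(n')\asymp(2b)^{-nq},\qquad(L-Z)v=\sigma/2 .$$
The semigroup $e^{-t(L-Z)}$ on $\ell^\infty$ is positive. Hence $w(t)=e^{-t(L-Z)}\sigma$ is nonnegative, and
$$\int_0^Tw\,dt=2\big(v-e^{-T(L-Z)}v\big)\le2v .$$
Integrating the inequality $\partial_tw(t,x)\le\sum_yQ(x,y)w(t,y)+Z(x)w(t,x)$ in time gives
$$w(t,x)\le2\sigma(x)+2\sum_yQ(x,y)v(y).$$
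So $w(t,n)\le Cb^{-n}$ and $w(t,n')\le C(2b)^{-n}$, which means $w^q\le CZ$. For small $\varepsilon>0$,
$$(\partial_t+L)(\varepsilon w)=Z\varepsilon w\ge(\varepsilon w)^p .$$
Thus $\varepsilon w$ is a global supersolution with data $(\varepsilon\sigma,0)$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

The main step is a linear estimate.

**Proposition 4.** *Assume $(\mathrm{CS}_\beta)$. Let $\nu>0$, and let $0\le\psi\in L^1\cap L^\infty$ be nonzero. Then*
$$\int_1^\infty t^{\nu-1}\|P_t\psi\|_p^p\,dt<\infty\quad\Longrightarrow\quad\int_1^\infty r^{\beta\nu-1}V(r)^{-q}\,dr<\infty .$$

In the spirit of Nash's entropy method [Na], we bound the flow of mass out of a ball by the dissipation of an $L^{1+a}$ norm. Taking $a$ small makes the contribution of early times summable, so no volume doubling is needed. Combining cutoffs over thin annuli is a standard device; compare [AB].

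*Proof.* Normalize $\|\psi\|_1=1$ and write $h_t=P_t\psi$. Set
$$\delta=\frac1{2\beta+1},\qquad a=\min\Big\{1,\frac{\delta q}{4(\nu+1)}\Big\}<q .$$
Fix a large integer $j$. For $0\le i\le j$ put
$$R=2^{j/\beta},\qquad W=V(4R),\qquad t_i=2^{j-i},\qquad\xi_i=\big(W^q\|h_{t_i}\|_p^p\big)^{a/q}.$$
Constants below do not depend on $i$ or $j$. Since $h_t\,d\mu$ has mass at most one, Hölder's inequality gives
$$W^a\int h_t^{1+a}d\mu\le\xi_i\qquad(t\ge t_i). \tag{10}$$

**Step 1: dissipation.** Define
$$H(y)=(1+y)^{(1+a)/2}-1,\qquad\Theta(y)=\int_0^y\big((1+x)^a-1\big)dx,$$
and put $z_t=Wh_t$ and $v_t=H(z_t)\in\mathcal F\cap L^\infty$. For $y\ge0$,
$$H(y)^2\le y^{1+a},\qquad0\le\Theta(y)\le y^{1+a},\qquad\Theta''\ge a(H')^2 .$$
The function $\Theta'$ is Lipschitz and vanishes at $0$, and $t\mapsto z_t$ is $C^1$ in $L^2$ for $t>0$. Therefore
$$-\frac d{dt}\int\Theta(z_t)\,d\mu=\mathcal E(z_t,\Theta'(z_t))\ge a\,\mathcal E(v_t).$$
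For the local part, the last inequality follows from the chain rule. For the jump part, it follows from
$$(y_1-y_2)\big(\Theta'(y_1)-\Theta'(y_2)\big)\ge a\big(H(y_1)-H(y_2)\big)^2,$$
which is a consequence of Cauchy–Schwarz. Together with (10), this gives
$$\int_{t_i}^\infty\mathcal E(v_t)\,dt+\sup_{t\ge t_i}\|v_t\|_2^2\le CW\xi_i . \tag{11}$$

Next, $1/H'\le2(1+H)$, and so
$$|y_1-y_2|\le2\big(1+\max\{H(y_1),H(y_2)\}\big)\,|H(y_1)-H(y_2)| .$$
The chain rule, the symmetry of $J$ and Cauchy–Schwarz now give, for bounded $\eta\in\mathcal F$,
$$W|\mathcal E(h_t,\eta)|\le C\,\mathcal E(v_t)^{1/2}\Big(\mathcal E(\eta)+\int v_t^2\,d\Gamma(\eta)\Big)^{1/2}. \tag{12}$$

**Step 2: cutoffs.** Let $\eta$ be the cutoff in $(\mathrm{CS}_\beta)$ for a pair $(\rho,r)$. Test that condition with a function $v\in\mathcal F\cap C_c$ such that $1_{B_{\rho+2r}}\le v\le1_{B_{\rho+3r}}$. Its energy on the annulus vanishes. Since $\eta$ vanishes outside $B_{\rho+r}$, the locality of $\Gamma^c$ and the symmetry of $J$ give
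$$\mathcal E(\eta)\le2\,\Gamma(\eta)(B_{\rho+2r})\le2C_0r^{-\beta}V(\rho+3r). \tag{13}$$

Put $R_i=R(1+2^{-\delta i})$ for $0\le i\le j$. For $1\le i\le j$ put
$$n_i=\lceil2^{\delta i}\rceil,\qquad r_i=(R_{i-1}-R_i)/n_i .$$
Then $cR2^{-2\delta i}\le r_i\le R$. Since $1-2\delta\beta=\delta$, for large $j$ we have
$$r_i\ge cR^\delta\ge r_0,\qquad t_ir_i^{-\beta}\le C2^{-\delta i}.$$

Let $\eta_i$ be the mean of the $n_i$ cutoffs for the pairs $(R_i+lr_i,\,r_i)$, $0\le l<n_i$. Then $1_{B_{R_i}}\le\eta_i\le1_{B_{R_{i-1}}}$, so
$$1_{B_R}\le\eta_j\le\dots\le\eta_1\le1_{B_{2R}}. \tag{14}$$
For fixed $i$, each point lies in at most three of the annuli that occur in $(\mathrm{CS}_\beta)$ for these pairs. By the convexity of $\eta\mapsto\Gamma(\eta)$ and (13),
$$\mathcal E(\eta_i)+\int v_t^2\,d\Gamma(\eta_i)\le Cr_i^{-\beta}\big(W+\|v_t\|_2^2\big)+Cn_i^{-1}\mathcal E(v_t).$$
By (11), the integral of this expression over $[t_i,2t_i]$ is at most $C2^{-\delta i}W(1+\xi_i)$.

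**Step 3: transport of mass.** Note that $t_{i-1}=2t_i$. By (11), (12) and Cauchy–Schwarz in time,
$$|\langle h_{t_i}-h_{t_{i-1}},\eta_i\rangle|\le\int_{t_i}^{2t_i}|\mathcal E(h_t,\eta_i)|\,dt\le C2^{-\delta i/2}\big(\xi_i^{1/2}+\xi_i\big).$$
Apply this successively for $i=j,j-1,\dots,1$, and use (14) to enlarge the cutoff at each step. Since $t_j=1$, we obtain
$$\int_{B_R}h_1\,d\mu\le\int_{B_{2R}}h_{t_0}\,d\mu+C\sum_{i=1}^j2^{-\delta i/2}\big(\xi_i^{1/2}+\xi_i\big).$$

The operator $P_1$ is injective by the spectral theorem, so $h_1\ne0$. Hence the left side is at least $c>0$ for large $j$. By Hölder's inequality and (10), the first term on the right is at most $\xi_0^{1/(1+a)}$. With $\Xi=\max_{0\le i\le j}2^{-\delta i/4}\xi_i$, it follows that
$$c\le\Xi^{1/(1+a)}+C\big(\Xi^{1/2}+\Xi\big).$$
Thus $\Xi\ge c'>0$. Since $\delta q/(4a)\ge\nu+1$, there is some $i\in\{0,\dots,j\}$ with
$$W^{-q}\le C2^{-(\nu+1)i}\|h_{t_i}\|_p^p .$$
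Consequently, for all large $j$,
$$2^{j\nu}V(4\cdot2^{j/\beta})^{-q}\le C\sum_{i=0}^j2^{-i}\,2^{(j-i)\nu}\|h_{2^{j-i}}\|_p^p .$$

The norm $\|h_t\|_p$ is nonincreasing, so the hypothesis gives $\sum_{l\ge0}2^{l\nu}\|h_{2^l}\|_p^p<\infty$. Hence the left side is summable in $j$. The monotonicity of $V$ gives the conclusion. ∎

**Proof of Theorem C.** By subordination, $e^{-tL^s}$ is a symmetric sub-Markov semigroup. Suppose that $(\mathrm N_\gamma)$ fails for it. Proposition 3 gives a nonzero $0\le\psi\in L^1\cap L^\infty$ such that
$$g_t=\chi(tL^s)\psi,\qquad\chi(z)=\frac{e^{-z}-e^{-2z}}z,$$
satisfies (6). By the spectral theorem,
$$P_{2\tau}\psi=m(\tau L)\,g_{\tau^s},\qquad m(z)=\frac{z^se^{z^s-2z}}{1-e^{-z^s}},$$
where $\chi(0)=m(0)=1$.

The function $m$ is holomorphic for $\operatorname{Re}z>0$. On each sector $|\arg z|\le\vartheta<\pi/2$ it satisfies
$$|m(z)-(1+z)^{-1}|\le C_\vartheta\min\{|z|^s,|z|^{-1}\}.$$

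By Stein's theorem [Da, Theorem 1.4.2], a symmetric sub-Markov semigroup is bounded holomorphic on $L^p$ for $1<p<\infty$. Thus, for some $\vartheta<\pi/2$, we have $\|(z-\tau L)^{-1}\|_{p\to p}\le C/|z|$ whenever $|\arg z|\ge\vartheta$, uniformly in $\tau>0$. Represent $m(\tau L)-(I+\tau L)^{-1}$ by the Cauchy integral over the rays $\arg z=\pm\vartheta$. The two bounds give
$$\sup_{\tau>0}\|m(\tau L)\|_{p\to p}<\infty .$$
Therefore
$$\int_0^\infty\tau^{s\gamma-1}\|P_{2\tau}\psi\|_p^p\,d\tau\le C\int_0^\infty t^{\gamma-1}\|g_t\|_p^p\,dt<\infty .$$
Proposition 4 with $\nu=s\gamma$ now contradicts (4). ∎

## References

[AB] S. Andres, M. T. Barlow, *Energy inequalities for cutoff functions and some applications*, J. Reine Angew. Math. 699 (2015).

[BC] H. Brezis, X. Cabré, *Some simple nonlinear PDE's without solutions*, Boll. Unione Mat. Ital. (8) 1-B (1998).

[BLZ] C. Bandle, H. A. Levine, Q. S. Zhang, *Critical exponents of Fujita type for inhomogeneous parabolic equations and systems*, J. Math. Anal. Appl. 251 (2000).

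[CFL] R. Castillo, R. Freire, M. Loayza, *Global and nonglobal solutions for an abstract semilinear heat equation*, arXiv:2610.04550.

[Ch] H. Cheng, *Volume criteria for nonexistence of positive fractional Lane–Emden supersolutions*, arXiv:2611.39714.

[Da] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

[FHS] K. J. Falconer, J. Hu, Y. Sun, *Inhomogeneous parabolic equations on unbounded metric measure spaces*, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012).

[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[GHHS1] Q. Gu, L. Hao, X. Huang, Y. Sun, *Flow decomposition, Green testing, and Lane–Emden inequalities on weighted graphs*, arXiv:2604.24932.

[GHHS2] Q. Gu, L. Hao, X. Huang, Y. Sun, *Flow decomposition and sharp integral Fujita criteria on weighted graphs*, arXiv:2608.06715.

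[GSV] A. Grigor'yan, Y. Sun, I. Verbitsky, *Superlinear elliptic inequalities on manifolds*, J. Funct. Anal. 278 (2020).

[GV] A. Grigor'yan, I. Verbitsky, *Pointwise estimates of solutions to nonlinear equations for nonlocal operators*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020).

[LSZ] D. Lenz, M. Schmidt, I. Zimmermann, *Blow-up of nonnegative solutions of an abstract semilinear heat equation with convex source*, arXiv:2108.11291.

[MP] G. Meglioli, F. Punzo, *Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces*, arXiv:2610.01588.

[Na] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).

[QS] Y. Qin, Y. Sun, *Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds*, arXiv:2610.22803.

[We] F. B. Weissler, *Existence and non-existence of global solutions for a semilinear heat equation*, Israel J. Math. 38 (1981).
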